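\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathsf M}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}
\title{Sampling Spin Systems on Random Regular Bipartite Graphs\\ in Almost Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study spin systems, with hard constraints allowed, on a random bipartite graph of fixed degree $d\ge3$ with $n$ vertices on each side. Under a nondegeneracy condition, we show that the Gibbs distribution can be sampled within total variation distance $\epsilon$ in time $n\,\mathrm{poly}(1/\epsilon)$, up to a factor that grows arbitrarily slowly with $n$. The condition holds for proper $q$-colourings whenever $q\ge 3$ and $q\neq d$. For $q<d$, the samplers of \cite{JKP,CGSV} required $q=O(d/\log d)$. It also holds for the hard-core model at every noncritical fugacity. One step of the proof adapts the collision count that Mountford and Valesin \cite{MV} used for boolean networks.
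\end{abstract}

\section{Introduction}

Spin systems on bipartite graphs have long resisted classification in the theory of approximate counting and sampling. No polynomial-time algorithm is known for independent sets of bipartite graphs, and colourings are at least as hard \cite{DGGJ}. The standard test case is the random regular bipartite graph. Beyond the uniqueness threshold of the regular tree, local Markov chains on this graph are exponentially slow \cite{MWW}, and the graph serves as a gadget in hardness proofs \cite{GSV}. The question is whether it can nevertheless be sampled efficiently, for every degree and at every temperature.

The model has the following parameters: integers $d\ge3$ and $q\ge2$, and a symmetric nonnegative $q\times q$ matrix $B$, some power of which has only positive entries. We put $r=d-1$. Let $G$ be uniform among the $d$-regular bipartite graphs with sides $V_1,V_2$ of size $n$. The Gibbs distribution on configurations $\sigma:V_1\cup V_2\to\{1,\dots,q\}$ is
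$$\mu_G(\sigma)=\frac1{Z_G}\prod_{uv\in E(G)}B(\sigma_u,\sigma_v).$$
Since $G$ is regular, vertex weights can be absorbed into $B$. The two main examples are:\medskip\\
$\bullet\;$ \emph{proper colourings}, where $q\ge3$ and $B(a,b)=\one\{a\ne b\}$;\medskip\\
$\bullet\;$ the \emph{hard-core model} with fugacity $\lambda>0$, where the spins are called $0,1$ and $B(0,0)=1$, $B(0,1)=\lambda^{1/d}$, $B(1,1)=0$. Its uniqueness threshold is $\lambda_c=r^r/(r-1)^{r+1}$.\medskip

The first algorithms beyond uniqueness, by Jenssen, Keevash and Perkins \cite{JKP} and by Liao, Lin, Lu and Mao \cite{LLLM}, expand around ground states. So does the extension to general $B$ in \cite{GGS}. This requires a large degree or a strong interaction. For colourings, Chen, Galanis, \v Stefankovi\v c and Vigoda took the method as far as the following.\medskip

\noindent\textbf{Theorem.} \cite{CGSV} \textit{There is a constant $C$ such that, if $q\ge4$ is even and $d\ge Cq\log q$, then with probability tending to $1$ the proper $q$-colourings of $G$ can be approximately counted and sampled in polynomial time.}\medskip

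More is now known for two spins. The hard-core model is tractable at all fugacities when $d$ is large \cite{KOT,NP}. Galanis and \v Stefankovi\v c \cite{GS} analyse Glauber dynamics started from an extreme configuration, both for this model and for ferromagnetic models on random regular graphs. Their samplers are polynomial, with $\tilde O(n^{3/2})$ steps in the fastest case, that of the Ising model. For colourings and the antiferromagnetic Potts model, Li, Liu and Yang \cite{LLY} approximate $Z_G$ for all $q$ and $d$. This does not by itself give a sampler, because the usual reduction pins spins and so leaves the class of random graphs. We know of no earlier efficient sampler for colourings in the range $d/\log d\ll q<d$.

To state our result, let $\Lambda$ be the maximum of $x^{\mathsf T}By$ over nonnegative vectors with $\|x\|_{d/r}=\|y\|_{d/r}=1$. We call a maximizer $(x,y)$ a \emph{phase}; these are the dominant phases of \cite{GSV}. The equality case of H\"older's inequality gives
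\begin{equation}\label{eq:fix}
(By)_a=\Lambda x_a^{1/r},\qquad (Bx)_b=\Lambda y_b^{1/r}.
\end{equation}
So each of $x,y$ determines the other, and by the assumption on $B$ all their entries are positive. The \emph{edge law} of the phase and its two marginals are
$$P(a,b)=x_aB(a,b)y_b/\Lambda,\qquad \pi_1(a)=x_a^{d/r},\qquad \pi_2(b)=y_b^{d/r}.$$
Put $M_1(a,b)=P(a,b)/\pi_1(a)$ and $M_2(b,a)=P(a,b)/\pi_2(b)$. Let $\theta=\theta_1\ge\dots\ge\theta_{q-1}\ge0$ be the singular values of $M_1$, as a map from the mean-zero functions in $L^2(\pi_2)$ to those in $L^2(\pi_1)$. Every phase has $r\theta\le1$, as we check at the end of the Introduction. We call $B$ \emph{nondegenerate} if every phase has $r\theta<1$.

Running times count arithmetic operations and random draws. Constants that depend only on $B$ and $d$ are regarded as precomputed.

\begin{theorem}\label{thm:main}
Let $B$ be nondegenerate. There is $C=C(B,d)$ such that, given any sequence $\omega_n\to\infty$, there are two randomized algorithms for which the following holds with probability tending to $1$ over $G$. For every $\epsilon\in(0,1)$, in expected time at most $C\omega_n\,n\,\epsilon^{-C}$,
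\begin{itemize}
\item[(a)] the first returns a configuration whose law is within total variation distance $\epsilon$ of $\mu_G$;
\item[(b)] the second returns a number that lies in $[(1-\epsilon)Z_G,(1+\epsilon)Z_G]$ with probability at least $3/4$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
For every $d\ge3$, the conclusion of Theorem \ref{thm:main} holds for proper $q$-colourings with $q\ge3$, $q\ne d$, and for the hard-core model with $\lambda\ne\lambda_c$.
\end{corollary}

The critical cases $q=d$ and $\lambda=\lambda_c$ are not covered. The dependence on $n$ in (a) is optimal apart from $\omega_n$, while the dependence on $1/\epsilon$ is only polynomial.

Here is the reason to expect the condition $r\theta<1$. On a tree, a phase is a Markov chain with transition matrices $M_1,M_2$. Changing one spin shifts the marginals $k$ generations away by about $\theta^k$, and there are $r^k$ vertices at that distance. If $r\theta<1$, it should therefore be possible to absorb the change by altering a bounded number of other spins. One can then insert the edges of $G$ one at a time, and after each insertion repair the configuration locally. Samplers of this type were introduced by Efthymiou \cite{Ef1,Ef2}, who also analysed them through the planted model; see \cite{BGGSVY} for regular graphs. Those samplers treat systems with a single symmetric phase. Their error is a fixed inverse power of $n$, because a repair goes wrong when it runs around a cycle. We work in an arbitrary phase, and we compensate exactly for the repairs that go wrong by means of a weight, as in annealed importance sampling \cite{Neal}.

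The proof has two parts. First, the phases carry almost all of $Z_G$, and $Z_G$ is of order $\Lambda^{dn}$ (Proposition \ref{prop:Z}). This follows the moment analysis of \cite{MWW,GSV}. Second, one weighted run takes linear time on average, and discarding the runs of weight above $e^{Ck}$ loses mass of order $e^{-k}$, for all $k$ up to a multiple of $n$ (Proposition \ref{prop:run}). Rejection sampling then gives the theorem.

The new part is Proposition \ref{prop:run}, and its collision count adapts that of Mountford and Valesin \cite{MV}. They studied a threshold contact process on a random directed graph, and reached the exact branching threshold by following the process for $g$ generations at a time. To control the failure of the tree structure, they explored the trees of $m$ roots together and cut each branch at its first collision. Any $k$ prescribed collisions then have probability at most $(Cm/n)^k$, which is useful for $m$ up to a small multiple of $n$. Both devices have analogues for the disagreements created by a repair. A coupling over $g$ generations makes the disagreements subcritical whenever $r\theta<1$ (Lemma \ref{lem:couple}). Exploring $m$ repairs together shows that all of them collide with probability at most $(Cm/n)^m$ (Lemma \ref{lem:coll}). This bound withstands the distortion, exponential in $m$, that $m$ earlier collisions cause in the law of the configuration (Lemma \ref{lem:rev}). Collisions therefore accumulate no faster than a linear birth process.

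\subsection{Nondegeneracy of colourings and of the hard-core model}

We now derive Corollary \ref{cor} from Theorem \ref{thm:main}. Fix a phase, and take mean-zero functions $f,h$ of unit norm with $M_1h=\theta f$ and $M_2f=\theta h$. Products of vectors are entrywise. Replacing $x,y$ by $x(1+tf),\,y(1+th)$ multiplies $x^{\mathsf T}By$ by $1+\theta t^2$ and each of the two norms by $1+t^2/(2r)+o(t^2)$. Hence $r\theta\le1$ for any $B$, and it is enough to exclude $\theta=1/r$.

\begin{enumerate}
\item[1)] \emph{Colourings, when $r$ does not divide $q-1$.} This includes all $q<d$. We use an integrality argument of a kind that goes back to Gleason in complex dynamics; see \cite{Ep}. Choose a prime $p$ with $|(q-1)/r|_p>1$. Extend $|\cdot|_p$ to a non-archimedean absolute value on $\mathbb R$, and let $\|\cdot\|$ be the associated maximum norm. Put $z=By/\Lambda$, so that $x_a=z_a^r$ by \eqref{eq:fix}. The relation $M_1h=\theta f$ reads
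$$\theta\,x_af(a)=z_a^{r-1}\,(B(yh))_a/\Lambda .$$
Both $B$ and $(q-1)B^{-1}$ are integer matrices. Thus $\|B(yh)\|\le\|yh\|$ and $\|By\|\ge|q-1|_p\|y\|$, and we get
$$|\theta|_p\,\|xf\|\le\frac{\|x\|\,\|yh\|}{\|By\|}\le\frac{\|x\|\,\|yh\|}{|q-1|_p\,\|y\|}.$$
Multiplying by the same inequality with the two sides of the graph exchanged gives $|(q-1)\theta|_p\le1$. So $\theta\ne1/r$.

\item[2)] \emph{Colourings, when $r$ divides $q-1$ and $q\ne d$.} Then $q\ge2r+1$. Rescale $x,y$ to probability vectors. By \eqref{eq:fix},
$$x_a=\frac{(1-y_a)^r}{\sum_b(1-y_b)^r}<\frac1{q-r}\le\frac1{r+1},$$
and likewise for $y$. The row $M_1(a,\cdot)$ is $y$ conditioned to avoid $a$. If $y_a\ge y_b$, then rows $a$ and $b$ are at total variation distance $y_a/(1-y_b)<1/r$. The same holds for $M_2$, so the eigenvalue $\theta^2$ of $M_1M_2$ is less than $1/r^2$.

\item[3)] \emph{The hard-core model.} This case is known \cite{MWW}, and the check is short. With $X=\lambda^{1/d}x_1/x_0$ and $X'=\lambda^{1/d}y_1/y_0$, we have
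$$X=\frac{\lambda}{(1+X')^{r}},\qquad X'=\frac{\lambda}{(1+X)^{r}},\qquad\theta^2=\frac{XX'}{(1+X)(1+X')}.$$
If $X=X'$, then $\theta=1/r$ forces $\lambda=\lambda_c$. Otherwise write $(1+X)/(1+X')=e^{2s}$, so that $X/X'=e^{2rs}$. Expressing $X-X'$ through each of these ratios gives $\theta=\sinh s/\sinh(rs)<1/r$.
\end{enumerate}

\section{Proof of Theorem \ref{thm:main}}

From now on $B$ is nondegenerate, $n$ is large and $N=dn$. We generate $G$ by the configuration model, that is, by a uniform matching of the $N$ half-edges of $V_1$ with those of $V_2$. The result is simple with probability bounded away from zero, and is then uniform, so it suffices to treat this model. The symbols $\P,\E$ refer to all the randomness, and $E_G$ is expectation with $G$ fixed. The positive constants $C,c$ may change from line to line. They depend only on $B$, $d$ and a small constant $\eta$ introduced below.

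There are finitely many phases. Indeed, by \eqref{eq:fix} each gives a fixed point of $y\mapsto(B(By)^r)^r$, acting on positive vectors modulo scaling. In logarithmic coordinates the derivative there is $r^2M_2M_1$ modulo constants, with eigenvalues $r^2\theta_j^2<1$. So the phases are isolated, and they form a compact set.

Fix a phase. Write $\pi_v=\pi_j$ for $v\in V_j$, and write edges as $uv$ with $u\in V_1$. Let $e_1,\dots,e_N$ be a uniformly random ordering of the edges of $G$, and put
$$F_i=\{e_1,\dots,e_i\},\qquad K(a,b)=\frac{P(a,b)}{\pi_1(a)\pi_2(b)},\qquad w_i(\sigma)=\prod_v\pi_v(\sigma_v)\prod_{uv\in F_i}K(\sigma_u,\sigma_v).$$
Since $K(a,b)=\Lambda^{-1}B(a,b)(\pi_1(a)\pi_2(b))^{-1/d}$, the final weight
$$w:=w_N=\tilde Z\mu_G,\qquad \tilde Z:=\Lambda^{-N}Z_G,$$
is the same for all phases. We only use indices $i\ge i_0:=\lfloor2^{-d-2}N\rfloor$.

Given $\sigma$, let $\alpha_1,\alpha_2$ be the empirical laws of its spins on $V_1,V_2$, and let $Q_i$ be the empirical law of $(\sigma_u,\sigma_v)$ over $uv\in F_i$. Define
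$$\Delta_i(\sigma)=\max\{\|\alpha_1-\pi_1\|_\infty,\ \|\alpha_2-\pi_2\|_\infty,\ \|Q_i-P\|_\infty\},$$
$$\Omega=\{\Delta_N\le\eta\},\qquad Y=\sum_{\sigma\in\Omega}w(\sigma),\qquad
\langle\varphi\rangle_i=\E\sum_{\sigma:\,\Delta_i(\sigma)\le\eta}w_i(\sigma)\,\varphi(F_i,\sigma).$$
We take $\eta$ so small that the edge laws of distinct phases are more than $2\eta$ apart. Their sets $\Omega$ are then disjoint.

We will use one consequence of maximality. Let $Q$ be a law on the support of $P$, with marginals $\alpha_1,\alpha_2$, and let $D$ denote relative entropy. With $\tilde x=\alpha_1^{r/d}$ and $\tilde y=\alpha_2^{r/d}$, Jensen's inequality gives
\begin{equation}\label{eq:psi}
\begin{aligned}
\psi(Q)&:=D(Q\|P)-\frac rd\big(D(\alpha_1\|\pi_1)+D(\alpha_2\|\pi_2)\big)\\
&\phantom{:}=\sum_{a,b}Q(a,b)\log\frac{\Lambda\,Q(a,b)}{\tilde x_aB(a,b)\tilde y_b}\ \ge\ \log\frac{\Lambda}{\tilde x^{\mathsf T}B\tilde y}\ \ge\ 0 .
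\end{aligned}
\end{equation}
Moreover, $\psi(Q)=0$ exactly when $Q$ is the edge law of a phase.

Theorem \ref{thm:main} rests on the next two propositions. The first is close to results of \cite{GSV}. We prove it because we also need it for the partial graphs $F_i$.

\begin{proposition}\label{prop:Z}
If $\eta$ is small enough, then:
\begin{itemize}
\item[(a)] $\langle e^{cn\Delta_i^2}\rangle_i\le C$ for $i_0\le i\le N$;
\item[(b)] the expected $w$-weight of the configurations that lie in the set $\Omega$ of no phase is at most $Ce^{-cn}$;
\item[(c)] $\E Y^2\le C$, and $Y$ converges in distribution to an almost surely positive limit.
\end{itemize}
\end{proposition}

\begin{proof}
The ordered graph is obtained by ordering the half-edges of each side uniformly and independently, and joining the two $j$th half-edges to form $e_j$. For fixed $\sigma$, the two sequences of spins read along these orderings are uniform among the sequences with empirical laws $\alpha_1,\alpha_2$. Hence, for any function $\varphi$ of these sequences,
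\begin{equation}\label{eq:iid}
\E\sum_\sigma w_i(\sigma)\,\varphi=\hat\E\big[R_1(\alpha_1)R_2(\alpha_2)\,\varphi\big],\qquad
R_j(\alpha)=\frac{\P(\mathsf{Mult}(n,\pi_j)=n\alpha)}{\P(\mathsf{Mult}(N,\pi_j)=N\alpha)}.
\end{equation}
Under $\hat\P$, the $N$ pairs of spins are independent. The first $i$ have law $P$ and the others have law $\pi_1\otimes\pi_2$. Note that $R_j(\alpha)=0$ unless $n\alpha$ is integral. If it is, Stirling's formula gives $R_j(\alpha)\le(N+1)^qe^{rnD(\alpha\|\pi_j)}$ and, uniformly for $\alpha$ near $\pi_j$,
\begin{equation}\label{eq:stir}
R_j(\alpha)=(1+o(1))\,d^{(q-1)/2}\,e^{rnD(\alpha\|\pi_j)}.
\end{equation}

(a) Let $\chi^2=\sum_{j,a}(\alpha_j(a)-\pi_j(a))^2/\pi_j(a)$. Then $\chi$ is the maximum of $\alpha_1(f)+\alpha_2(h)$ over mean-zero $f,h$ with $\pi_1(f^2)+\pi_2(h^2)=1$. Under $\hat\P$, each such expression is an average of $N$ independent, bounded, centred variables of variance at most $1+\theta$. Since $r\theta<1$, we can choose $\rho<1$ with $r(1+\theta)/d<\rho^2$. Bernstein's inequality, applied to a finite net of pairs $(f,h)$, gives
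$$\hat\P(\chi\ge z)\le C\exp\Big(-\frac{\rho Nz^2}{2(1+\theta)}\Big)$$
for all $z$ below some positive constant. If $\eta$ is small, then $R_1R_2\le C\exp(rn\chi^2/(2\rho))$ on $\{\Delta_i\le\eta\}$. By the choice of $\rho$, there is $s>1$ with
\begin{equation}\label{eq:ui}
\hat\E\big[(R_1R_2)^s;\ \Delta_i\le\eta\big]\le C.
\end{equation}
Also $\hat\P(\Delta_i\ge z)\le Ce^{-cnz^2}$ by Hoeffding's inequality. Now (a) follows from \eqref{eq:iid} and H\"older's inequality.

(b) We have $\hat\P(Q_N=Q)\le e^{-ND(Q\|P)}$. So the configurations with $Q_N=Q$ have expected weight at most $n^Ce^{-N\psi(Q)}$. There are polynomially many $Q$. By compactness, $\psi$ is bounded away from zero outside any neighbourhood of the edge laws of the phases.

(c) Take $i=N$. Under $\hat\P$, the variable $N\chi^2$ converges in law to the squared norm of a centred Gaussian vector whose covariance has eigenvalues $1\pm\theta_j$. The support of $P$ is a connected bipartite graph, so the $2(q-1)$ free spin counts form an aperiodic lattice walk. By the local limit theorem, their residues modulo $d$ are asymptotically uniform and independent of the Gaussian limit. With \eqref{eq:iid}--\eqref{eq:ui}, this gives
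\begin{equation}\label{eq:first}
\E Y\to d^{-(q-1)}\prod_{j}\prod_\pm\Big(1-\frac rd(1\pm\theta_j)\Big)^{-1/2}=\prod_j(1-r^2\theta_j^2)^{-1/2}.
\end{equation}

For $\E Y^2$, apply \eqref{eq:iid} to pairs of configurations, with $P\otimes P$ in place of $P$. Let $Q$ be the joint empirical law of the spins $(S,T)$ and $(S',T')$ that the two configurations put on an edge. By the chain rule, the analogue of $\psi(Q)$ equals
$$\psi(Q_{ST})+E_Q\,\psi(Q_{S'T'|ST})+\frac rd\big(I(S';T\,|\,S)+I(T';S\,|\,T)\big),$$
where $I$ is mutual information. Suppose that this vanishes, and that $Q_{ST},Q_{S'T'}$ are within $\eta$ of $P$. Then $Q_{ST}=P$. Moreover, $Q_{S'T'|ST}$ is the edge law of a phase whose first marginal depends only on $S$ and whose second marginal depends only on $T$. Either marginal determines the phase, and the support of $P$ is connected. So this conditional law is constant, and $Q=P\otimes P$.

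As in (b), only a small neighbourhood of $P\otimes P$ contributes to the limit of $\E Y^2$. There the computation \eqref{eq:first} applies, with singular values $\theta_j$ (each twice) and $\theta_j\theta_l$. Therefore
$$\frac{\E Y^2}{(\E Y)^2}\to\prod_{j,l}(1-r^2\theta_j^2\theta_l^2)^{-1/2}=\exp\sum_{k\ge1}\lambda_k\delta_k^2,\qquad\lambda_k=\frac{r^{2k}}{2k},\quad\delta_k=\sum_j\theta_j^{2k}.$$

The numbers of $2k$-cycles in $G$ converge to independent Poisson variables with means $\lambda_k$. Now bias the pair $(G,\sigma)$ by $w(\sigma)\one_\Omega(\sigma)$. By (a), $\Delta_N\to0$ in probability. Given $\sigma$ and $Q_N$ with $\Delta_N\to0$, any $l$ disjoint pairs of half-edges are all matched with probability $N^{-l}(\prod K+o(1))$, the product being over the pairs. By the usual factorial moment computation, the cycle counts are again asymptotically independent and Poisson, now with means $\lambda_k\operatorname{tr}(M_1M_2)^k=\lambda_k(1+\delta_k)$. The small subgraph conditioning theorem \cite[Theorem 1]{J} states that these two Poisson limits and the finite limit of $\E Y^2/(\E Y)^2$ above imply that $Y/\E Y$ converges in distribution. It also states that the limit is almost surely positive when all $\delta_k>-1$, as is the case here.
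\end{proof}

\begin{proposition}\label{prop:run}
If $\eta$ is small enough, there are constants $C_*,\gamma>0$ and a randomized procedure which, given $G$, returns a configuration $\hat\sigma$ and a weight $W\ge0$, with the following properties. Its running time has $\E$-expectation at most $Cn$. For every integer $1\le k\le\gamma n$, the function
$$u_k(\sigma)=E_G\big[W;\ \hat\sigma=\sigma,\ W\le e^{C_*k}\big]$$
satisfies $u_k\le w\one_\Omega$ and $\E\big[Y-\sum_\sigma u_k(\sigma)\big]\le Ce^{-k}$.
\end{proposition}

The proof occupies the rest of the paper, after the following deduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $p$ be the number of phases, and let $\bar u_k$ be the sum of their functions $u_k$, with common constants $C_*,\gamma$. The sets $\Omega$ are disjoint, so $\bar u_k\le w$. Decreasing $\gamma$ if necessary, Propositions \ref{prop:Z}(b) and \ref{prop:run} give
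$$\E\sum_{k\le\gamma n}e^{k/2}\Big(\tilde Z-\sum_\sigma\bar u_k(\sigma)\Big)\le C.$$
Let $\omega\to\infty$. By Markov's inequality and Proposition \ref{prop:Z}(c), with probability tending to $1$ the graph $G$ is such that each of the $p$ procedures has expected running time at most $\omega n$, and
$$\tilde Z\ge1/\omega,\qquad \tilde Z-\sum_\sigma\bar u_k(\sigma)\le\omega e^{-k/2}\quad\text{for all }k\le\gamma n.$$
Fix such a $G$ and put $k=\lceil2\log(4\omega^2/\epsilon)\rceil$. If $k>\gamma n$, we list all configurations, which takes time $e^{Cn}\le(\omega/\epsilon)^{C'}$. Otherwise, $\bar u_k$ has total mass at least $(1-\epsilon/4)\tilde Z$.

To sample, choose a phase uniformly, run its procedure, and accept $\hat\sigma$ with probability $e^{-C_*k}W\one\{W\le e^{C_*k}\}$. Repeat until acceptance. The output has law proportional to $\bar u_k$, which is within $\epsilon/4$ of $\mu_G$. The expected number of attempts is at most $2p\omega e^{C_*k}$.

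To count, note that $pW\one\{W\le e^{C_*k}\}$ has mean in $[(1-\epsilon/4)\tilde Z,\tilde Z]$ and variance at most $pe^{C_*k}\tilde Z\le p\omega e^{C_*k}\tilde Z^2$. Average $C\omega e^{C_*k}/\epsilon^2$ independent copies, multiply by $\Lambda^N$, and apply Chebyshev's inequality.

Both running times are at most $Cn(\omega/\epsilon)^C$. We finish by taking $\omega$ to be a small power of $\omega_n$.
\end{proof}

We turn to Proposition \ref{prop:run}. Lemma \ref{lem:couple} supplies the coupling used in the procedure, Lemma \ref{lem:rev} describes the procedure in reversed time, and Lemma \ref{lem:coll} counts collisions.

Let $\T_k$ be the rooted tree with $k$ generations below the root, in which every vertex other than a leaf has $r$ children. Assign the root to side $1$ or $2$, and let the sides alternate. A \emph{broadcast} starts from a spin at the root. Each child of a vertex on side $j$ with spin $a$ then independently receives a spin with law $M_j(a,\cdot)$.

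\begin{lemma}\label{lem:couple}
There is $g\ge1$ such that, for either side of the root and any spins $a\neq b$, the broadcasts on $\T_g$ from $a$ and from $b$ have a coupling $\Gamma_{ab}$ under which the expected number of leaves where they differ is at most $1/4$.
\end{lemma}

\begin{proof}
We first show that the leaves forget the root. Let $I^j_k$ be the mutual information between the root spin and the leaf spins of $\T_k$, when the root is on side $j$ and has law $\pi_j$. Applying \eqref{eq:psi} to $Q(a,b)=\nu(b)M_2(b,a)$ gives
\begin{equation}\label{eq:sdpi}
D(\nu M_2\|\pi_1)\le D(\nu\|\pi_2)/r\qquad\text{for every law }\nu.
\end{equation}
In $\T_{k+1}$ with the root on side $1$, let $S$ be the root spin, and let $L_1,\dots,L_r$ be the leaf configurations below its children. Taking for $\nu$ the conditional law of the first child's spin given $L_1$, we get $I(S;L_1)\le I^2_k/r$ from \eqref{eq:sdpi}. The $L_l$ are independent given $S$, so
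$$I^1_{k+1}\le rI(S;L_1)-I(L_1;L_2)\le I^2_k-I(L_1;L_2).$$
The same holds with the sides exchanged. Thus $I^1_k+I^2_k$ decreases, and $I(L_1;L_2)\to0$ as $k\to\infty$.

Put $h_l(a)=\P(S=a\,|\,L_l)/\pi_1(a)-1$, which is bounded. The law of $(L_1,L_2)$ has density $1+\sum_a\pi_1(a)h_1(a)h_2(a)$ with respect to the product of its marginals. By Pinsker's inequality, this density tends to $1$ in $L^1$, hence in $L^2$. Its squared $L^2$ distance from $1$ is
$$\sum_{a,b}\pi_1(a)\pi_1(b)\big(\E[h_1(a)h_1(b)]\big)^2.$$
The diagonal terms show that $h_1\to0$ in $L^2$. So $I^1_{k+1}\le rI(S;L_1)\to0$, and likewise $I^2_k\to0$.

For a signed measure $\nu$ on the root spin, let $\Phi_k\nu$ be the resulting signed measure on the leaf configurations of $\T_k$. For a signed measure $\phi$ of total mass zero, let $\|\phi\|_\Lip$ be the supremum of its integrals against functions that are $1$-Lipschitz for the Hamming distance. We have $\|\phi\otimes\phi'\|_\Lip\le\|\phi\|_\Lip\|\phi'\|_1$ for any signed measure $\phi'$. For a root on side $j$, put $|\nu|^2=\sum_a\nu(a)^2/\pi_j(a)$. Let $\beta_k$ and $\tau_k$ be the maxima of $\|\Phi_k\nu\|_\Lip$ and $\|\Phi_k\nu\|_1$, over both sides and all $\nu$ of mass zero with $|\nu|=1$. We have just shown, again by Pinsker's inequality, that $\tau_k\to0$.

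Take such a $\nu$, say on side $1$, and write $\nu_a=M_1(a,\cdot)-\pi_2$. Then
$$\Phi_{k+1}\nu=\sum_a\nu(a)\,\big(\Phi_k\pi_2+\Phi_k\nu_a\big)^{\otimes r}.$$
Expand the power. The term with no factor $\Phi_k\nu_a$ vanishes on summing over $a$. In each of the $r$ terms with one such factor, the sum over $a$ turns that factor into $\Phi_k(\nu M_1)$, and $|\nu M_1|\le\theta$. Every other term has norm at most $C\beta_k\tau_k$. Hence
$$\beta_{k+1}\le(r\theta+C\tau_k)\,\beta_k,$$
and $\beta_k\to0$. For large $g$, Kantorovich duality applied to $\Phi_g(\delta_a-\delta_b)$ gives the required coupling of the leaves. We extend it by sampling each interior from its conditional law.
\end{proof}

Fix this $g$. We take $\Gamma_{ba}$ to be the transpose of $\Gamma_{ab}$. By averaging, we also take these couplings to be invariant under the automorphisms of $\T_g$. They then restrict, without ambiguity, to any rooted tree that embeds in $\T_g$ with the root at the root.

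Let $F$ be a set of edges, $e=uv\in F$, $b$ a spin, and $\sigma$ a configuration with $K>0$ on all edges of $F\setminus\{e\}$. The \emph{repair} of $\sigma$ at $e$ with target $b$ returns $\sigma$ if $b=\sigma_v$. Otherwise it works as follows.
\begin{quote}
Declare $u,v$ visited, give $v$ the new spin $b$, and put $v$ in a queue. While the queue is not empty, remove its first vertex $z$ and \emph{open a block} at $z$:
\begin{enumerate}
\item[(i)] Explore $g$ generations from $z$ along edges of $F$, never leaving a vertex by the edge through which it was reached ($e$ in the case of $v$). If a visited vertex is reached again, stop: the repair \emph{collides}.
\item[(ii)] Otherwise the block is a tree. Draw new spins on it from the coupling indexed by the old and the new spin of $z$, conditioned on its first component being the old spins.
\item[(iii)] Append to the queue, in order of their labels, the vertices of generation $g$ whose spin has changed. These are the \emph{offspring} of the block.
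\end{enumerate}
When the queue is empty, return the new configuration.
\end{quote}
A \emph{test} of $e$ in $(F,\sigma)$ is a repair whose target is drawn from $\pi_2$.

Let $C_0=1+1/\min_b\pi_2(b)$, so that $K\le C_0$. A \emph{run} orders the edges uniformly at random. It then produces configurations $\sigma^i$ and weights $W_i$, for $i_0\le i\le N$.
\begin{quote}
\textbf{Start.} Choose a spanning forest of $F_{i_0}$, and let $X$ be the number of edges it omits. Sample $\sigma^{i_0}$ by broadcasting in each tree from a root $v$ with law $\pi_v$. Continue with probability $\prod(K/C_0)$, the product being over the omitted edges, and otherwise fail. Set $W_{i_0}=C_0^X$.

\textbf{Step $i$}, for $i=i_0+1,\dots,N$. Write $e_i=uv$ and $\sigma=\sigma^{i-1}$. Draw $b$ from $M_1(\sigma_u,\cdot)$.
\begin{itemize}
\item If $b\ne\sigma_v$, let $\sigma^i$ be the repair of $\sigma$ at $e_i$ in $F_i$ with target $b$. Fail if it collides.
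\item If $b=\sigma_v$, let $\sigma^i=\sigma$. Perform a test of $e_i$ in $(F_i,\sigma)$ and discard its output. If the test collides, \emph{mark} the step.
\end{itemize}
Set $W_i=(1+1/\pi_2(\sigma_v))W_{i-1}$ if the step is marked, and $W_i=W_{i-1}$ otherwise.
\end{quote}
From a failure onwards, the weight is $0$. Let $J_i$ be the number of marked steps among $i+1,\dots,N$. Define a measure on runs by $\M(\,\cdot\,)=E_G[W_N;\,\cdot\,]$.

\begin{lemma}\label{lem:rev}
Condition on $G$ and on the ordering of the edges.
\begin{itemize}
\item[(a)] $E_G[W_i;\,\sigma^i=\sigma]=w_i(\sigma)$, and $\M(\sigma^i=\sigma,\ J_i\le j)\le C_0^j\,w_i(\sigma)$.
\item[(b)] Under $\M$, the sequence $\sigma^N,\sigma^{N-1},\dots,\sigma^{i_0}$, with its marks, is a Markov chain with initial measure $w$. Its transition at step $i$ depends on the ordering only through $F_i$ and $e_i$. From $\sigma^i=\sigma$, it moves to $\tau\ne\sigma$ with the probability that a test of $e_i$ in $(F_i,\sigma)$ returns $\tau$. The step is marked with at most twice the probability that this test collides.
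\end{itemize}
\end{lemma}

\begin{proof}
Write $e_i=uv$. Let $U(\tau,\sigma)$ be the probability that the repair of $\tau$ with target $\sigma_v$ returns $\sigma$, taken to be $0$ if $w_{i-1}(\tau)=0$. We claim that
\begin{equation}\label{eq:balance}
w_{i-1}(\tau)\,M_1(\tau_u,\sigma_v)\,U(\tau,\sigma)=w_i(\sigma)\,\pi_2(\tau_v)\,U(\sigma,\tau).
\end{equation}
Suppose that one of $\tau,\sigma$ can be repaired into the other. The blocks that are opened are determined by the unordered pair $\{\tau,\sigma\}$, and together they form a tree rooted at $v$. Let $\mathcal B(\tau)$ be the probability that a broadcast on this tree from $\tau_v$ produces the spins of $\tau$. Then $\mathcal B(\tau)U(\tau,\sigma)$ is the product, over the blocks, of the coupling probabilities of the pair $(\tau,\sigma)$. So it is symmetric in $\tau,\sigma$.

Every edge of $F_{i-1}$ at a vertex whose spin changes belongs to the tree. Hence $w_{i-1}(\tau)$ is $\pi_2(\tau_v)\mathcal B(\tau)$ times a factor that is the same for $\tau$ and $\sigma$. It follows that $w_{i-1}(\tau)\pi_2(\sigma_v)U(\tau,\sigma)$ is symmetric. Multiplying by $K(\sigma_u,\sigma_v)$ and using $\tau_u=\sigma_u$ gives \eqref{eq:balance}.

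Put $p=\pi_2(\sigma_v)$, and let $\kappa$ be the probability that a test of $e_i$ in $(F_i,\sigma)$ collides. Multiply $w_{i-1}(\tau)$ by the probability of a step from $\tau$ to $\sigma$ and by its weight factor. By \eqref{eq:balance}, the result is $w_i(\sigma)$ times
$$\begin{cases}\pi_2(\tau_v)U(\sigma,\tau)&\text{if }\tau\ne\sigma,\\ p(1-\kappa)&\text{if $\tau=\sigma$ and the step is unmarked},\\ (1+p)\kappa&\text{if $\tau=\sigma$ and the step is marked}.\end{cases}$$
The first line sums over $\tau$ to $1-p-\kappa$. So the three lines together sum to $1$, and they define a transition probability. The start of the run gives $E_G[W_{i_0};\sigma^{i_0}=\sigma]=w_{i_0}(\sigma)$. Applying the identity at successive steps proves (b) and the first part of (a). The second part follows because $W_N\le C_0^{J_i}W_i$.
\end{proof}

A \emph{random test} in $(F,\sigma)$ is a test of a uniformly chosen edge of $F$. Let $\kappa(F,\sigma)$ be the probability that it collides, and let $\zeta_s(F,\sigma)$ be the probability that it opens at least $s$ blocks.

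\begin{lemma}\label{lem:coll}
If $\eta$ is small enough, there are $C_1,c_1>0$ such that, for $i_0\le i\le N$,
$$\langle\zeta_s\rangle_i\le Ce^{-cs}\quad(s\ge0),\qquad\qquad\langle\kappa^m\rangle_i\le\Big(\frac{C_1m}n\Big)^m\quad(1\le m\le c_1n).$$
\end{lemma}

\begin{proof}
The quantities $w_i(\sigma)$ and $\Delta_i(\sigma)$ depend on $F_i$ only through $Q_i$. Also $\langle1\rangle_i\le C$ by Proposition \ref{prop:Z}(a). So we may fix $\sigma$ and $Q_i$ with $w_i>0$ and $\Delta_i\le\eta$, and prove the bounds for the conditional expectation. Now $F_i$ is uniform among the partial matchings of half-edges that have $iQ_i(a,b)$ edges of each type $(a,b)$.

Given $F_i$, the number $\kappa^m$ is the probability that $m$ independent random tests in $(F_i,\sigma)$ all collide. We perform these tests one after another, and reveal $F_i$ only as they need it. A test makes a \emph{contact} when it reaches a vertex already visited by itself or by an earlier test. This includes the case in which its initial edge has such an endpoint. We cut each test at its first contact, and a block containing a contact is given no offspring. A test that would collide necessarily makes a contact.

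Let $s_j$ be the number of blocks opened by the $j$th test after this cutting, and put $H=\sum_{j\le m}(s_j+1)$. We halt the whole exploration if this running total is about to exceed $\eta n$. When the total is $h$, at most $Ch$ half-edges belong to visited vertices, with $C$ independent of $\eta$.

Given the past, the unrevealed part of $F_i$ is uniform among the matchings of unrevealed half-edges with the remaining type counts. Before a contact, every half-edge that a test examines is unrevealed. Suppose it lies on side $l$ and carries the spin $a$. The probability that it has a partner with spin $b$ is the remaining number of edges of that type, divided by the number of unrevealed half-edges with spin $a$ on side $l$. This is
$$\frac iN\,M_l(a,b)+O(\eta).$$
The partner is uniform among the unrevealed half-edges with spin $b$ on the other side, and there are at least $cn$ of these. We draw two conclusions.

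First, a block makes a contact with conditional probability at most $Ch/n$, where $h$ is the running total including that block. The same bound holds for an initial edge, because $i\ge cn$.

Second, compare a block with the ideal one, obtained by broadcasting on $\T_g$, keeping each edge independently with probability $i/N$, and taking the component of the root. Each shape and spin pattern occurs without contact with at most its ideal probability plus $O(\eta)$. The ideal block has at most $1/4$ offspring on average, by Lemma \ref{lem:couple}. Since $g$ is already fixed, we can choose $\eta$ so that every block has conditional mean offspring at most $1/2$. To open $s$ blocks, a test needs at least $s-1$ offspring from its first $s-1$ blocks. Offspring numbers are at most $r^g$, so Azuma's inequality gives
\begin{equation}\label{eq:tail}
\P(s_j\ge s\mid\text{earlier tests})\le Ce^{-cs}.
\end{equation}

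For $m=1$, contacts are collisions, so \eqref{eq:tail} bounds $\zeta_s$ for $s\le\eta n-1$. No test opens more than $2n$ blocks. The first claim follows on decreasing $c$.

For general $m$, \eqref{eq:tail} gives $\E e^{cH/2}\le C^m$. So the exploration is halted with probability at most $C^me^{-c'n}$. If it is not halted and all $m$ tests make a contact, we sum over the values of $s_1,\dots,s_m$ and use both conclusions for each test in turn:
$$\E\kappa^m\le C^me^{-c'n}+\sum_{s_1,\dots,s_m\ge0}\ \prod_{j=1}^m\Big(Ce^{-cs_j}\,\frac Hn\Big).$$
Since $H^m\le(2m/c)^me^{cH/2}$, the sum is at most $(Cm/n)^m$. Finally, $e^{-c'n}\le(m/n)^m$ for $1\le m\le c_1n$, if $c_1$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:run}]
The procedure performs a run. It stops with $W=0$ and an arbitrary $\hat\sigma$ as soon as the run fails or $\Delta_i(\sigma^i)>\eta$. Otherwise it returns $\hat\sigma=\sigma^N$ and $W=W_N$. Lemma \ref{lem:rev}(a) gives $u_k\le w\one_\Omega$.

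We first bound the running time. A step costs $O(1)$ plus $O(1)$ per block opened, including the update of $\Delta_i$. The start and the last step executed cost $O(n)$. Every other step $i$ ends without failure and with $\Delta_i\le\eta$. Weights are at least $1$ before failure. So, given $G$ and the ordering, Lemma \ref{lem:rev}(a) and \eqref{eq:balance} show that step $i$ goes from $\tau$ to $\sigma$ with probability at most $w_i(\sigma)\pi_2(\tau_v)U(\sigma,\tau)$. If $\tau\ne\sigma$, the step opens the same blocks as the test that turns $\sigma$ into $\tau$. If $\tau=\sigma$, it performs one test. As $e_i$ is uniform in $F_i$, the expected cost is at most $C\langle1+\sum_{s\ge1}\zeta_s\rangle_i\le C$, by Lemma \ref{lem:coll}. The total is at most $Cn$.

It remains to bound the lost mass. Put
$$A=3C_0C_1,\qquad\ell=\lceil4e^2Ad\rceil,\qquad L=2^\ell,\qquad C_*=(L+3)\log C_0,$$
and take $\gamma\le c_1/L$. We work under $\M$, now including the random ordering, and restrict it to $\{\sigma^N\in\Omega\}$. Its total mass is $Y$. Read the run backwards from $i=N$. Stop at the first index $i$ with $\Delta_i(\sigma^i)>\eta$, or $J_i+k=Lk$, or $i=i_0$. Call step $i$ \emph{active} if $i$ exceeds the stopping index. By Lemma \ref{lem:rev}(b), given $\sigma^N$ and the steps after $i$, the edge $e_i$ is uniform in $F_i$. So step $i$ is marked with conditional probability at most $2\kappa(F_i,\sigma^i)$. Call a mark at step $i$ \emph{exceptional} if
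$$\kappa(F_i,\sigma^i)>A(J_i+k)/n.$$
We show that each of the following four events has expected mass at most $Ce^{-k}$.

\begin{enumerate}
\item[1)] \emph{Some active step has an exceptional mark.} For $m\le c_1n$, Lemma \ref{lem:coll} gives
$$\big\langle\kappa\,\one\{\kappa>Am/n\}\big\rangle_i\le\Big(\frac{Am}n\Big)^{1-m}\langle\kappa^m\rangle_i\le\frac{Am}n\,(3C_0)^{-m}.$$
Sum over $i$ and over the value $m$ of $J_i+k$. By Lemma \ref{lem:rev}(a), the expected mass is at most
$$N\sum_{m=k}^{Lk}2C_0^{m-k}\,\frac{Am}n\,(3C_0)^{-m}\le Ce^{-k}.$$

\item[2)] \emph{We stop with $J_i+k=Lk$, and no active step has an exceptional mark.} Then $J_i+k$ doubles $\ell$ times, and one of the doublings takes at most $N/\ell$ steps. While $J_i+k$ goes from $h$ to $2h$, each step has a non-exceptional mark with conditional probability at most $4Ah/n$. The probability of $h$ such marks within the first $N/\ell$ of these steps is at most
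$$\binom{\lfloor N/\ell\rfloor}{h}\Big(\frac{4Ah}n\Big)^h\le\Big(\frac{4eAd}\ell\Big)^h\le e^{-k}.$$
So the event has mass at most $\ell e^{-k}Y$, and $\E Y\le C$.

\item[3)] \emph{We stop with $\Delta_i(\sigma^i)>\eta$.} Let $j=i+1$ be the last active step, so that $\Delta_j(\sigma^j)\le\eta$. A step that changes $s$ spins changes $\Delta$ by at most $C(s+1)/n$. Hence either $\Delta_j(\sigma^j)>\eta/2$, or the test that turns $\sigma^j$ into $\sigma^i$ opens at least $cn$ blocks. By Lemma \ref{lem:rev}, Proposition \ref{prop:Z}(a) and Lemma \ref{lem:coll}, the expected mass is at most $CN\,C_0^{Lk}e^{-cn}$. This is at most $Ce^{-k}$ for $k\le\gamma n$, if $\gamma$ is small.

\item[4)] \emph{$X>3k$.} Then $F_{i_0}$ has a subgraph of minimum degree at least $2$ with $j$ edges, where $3k<j\le i_0\le2n$. This subgraph has at most $j/2$ vertices on each side. So its two sets of half-edges can be chosen in at most $(2en/j)^j2^{dj}$ ways. The two sets are matched to each other with probability $\binom Nj^{-1}\le(j/N)^j$, and the resulting edges all lie in $F_{i_0}$ with probability at most $2^{-(d+2)j}$. The product of these bounds is $(e/(2d))^j\le2^{-j}$, so $\P(X>3k)\le2^{-3k}$. The event has mass $Y\,\P(X>3k\,|\,G)$. By the Cauchy--Schwarz inequality and Proposition \ref{prop:Z}(c), its expectation is at most $C2^{-3k/2}\le Ce^{-k}$.
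\end{enumerate}

Outside these four events, $\Delta_i(\sigma^i)\le\eta$ for all $i$, and $W_N\le C_0^{X+J_{i_0}}\le e^{C_*k}$. Such runs are counted in $u_k$. Therefore $\E\big[Y-\sum_\sigma u_k(\sigma)\big]\le Ce^{-k}$.
\end{proof}

\end{document}
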